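\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Non}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\PU}{\mathrm PU}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of non-uniqueness of blowing-up solutions\\ to the Gelfand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
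This note concerns the \emph{Gelfand problem}
$$-\Delta u=\rho^2V(x)e^u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,$$
on a smooth bounded planar domain, for small $\rho>0$. Battaglia, Grossi and Pistoia showed that several families of solutions may blow up at the same point. We give a short, self-contained proof of their theorem which uses the standard bubble with no correction terms. The linear theory reduces to inverting one fixed operator, and the second order condition on the blow-up point comes from a single Pohozaev identity.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain containing $0$, and let $V\in C^\infty(\overline\Omega)$ be positive. We study, as $\rho\to0^+$, the \emph{Gelfand problem}
\begin{equation}\label{gel}
\left\{\begin{array}{ll}-\Delta u=\rho^2V(x)e^u&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{array}\right.
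\end{equation}
Equations of this type arise when prescribing Gaussian curvature \cite{kw} and in the mean field theory of point vortices \cite{clmp}.

Unbounded families of solutions with bounded mass concentrate at finitely many points \cite{bm,ns,mw,cl}. Write the Dirichlet Green function of $-\Delta$ in $\Omega$ as
$$G(x,y)=\Gamma(x-y)+H(x,y),\qquad\Gamma(x)=-\frac1{2\pi}\log|x|.$$
If there is just one concentration point, it is a critical point of the \emph{reduced functional}
$$\F(\xi)=H(\xi,\xi)+\frac1{4\pi}\log V(\xi).$$
In the opposite direction, solutions concentrating at suitable critical points were built in \cite{bp,dkm,egp}. They are unique when the critical point is non-degenerate \cite{gg,bjly}; see also \cite{wz} for the mean field equation. Battaglia, Grossi and Pistoia \cite{bgp} discovered that uniqueness can fail at a degenerate critical point. Our purpose is to give a simpler proof of their result, whose statement requires three definitions from \cite{bgp}.

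\begin{definition}\label{blow}
Solutions $u_\rho$ to \eqref{gel} \emph{blow up at $0$} if they are uniformly bounded above on compact subsets of $\overline\Omega\setminus\{0\}$, while $u_\rho(\xi_\rho)\to+\infty$ for some points $\xi_\rho\to0$.
\end{definition}

\begin{definition}\label{adm}
The potential $V$ is \emph{admissible} if $\nabla\F(0)=0$, $D^2\F(0)=0$, and the cubic form
$$\Pol(\xi)=\frac{4\pi^2}3D^3\F(0)[\xi,\xi,\xi]$$
has no critical point other than the origin.
\end{definition}

\begin{definition}\label{stab}
Let $\mathcal Z:\R^2\to\R^2$ be continuous. A solution $\theta_0$ to $\mathcal Z(\theta)=\eta_0$ is \emph{stable} if, for each neighborhood of $\theta_0$, every continuous $\W:\R^2\to\R^2$ with $\sup_{\R^2}|\W-\mathcal Z|$ small enough takes the value $\eta_0$ in that neighborhood.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{bgp}}]\label{main}
Let $V$ be admissible and put
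\begin{equation}\label{eta0}
\eta_0=\frac{V(0)}8e^{8\pi H(0,0)}\Big(64\pi^3\big(\partial^2_{x_1y_1}H+\partial^2_{x_2y_2}H\big)(0,0)\,\nabla_xH(0,0)-\pi\nabla\Delta\log V(0)\Big).
\end{equation}
Suppose that $\nabla\Pol(\theta)=\eta_0$ has $K$ distinct stable solutions. Then there is $\rho_0>0$ such that, for every $\rho\in(0,\rho_0)$, problem \eqref{gel} has $K$ pairwise distinct solutions $u^1_\rho,\dots,u^K_\rho$, and each family $\{u^i_\rho\}$ blows up at $0$ as $\rho\to0$.
\end{theorem}

\begin{remark}
Only the conditions $\nabla\F(0)=0$ and $D^2\F(0)=0$ in Definition \ref{adm} will be used. Examples, and a criterion for the existence of several stable solutions, can be found in \cite{bgp}.
\end{remark}

The difficulty is that the concentration points of the $K$ solutions are determined by a term of size $\rho^2\log\frac1\rho$ in the reduced equation. To detect it, the proof in \cite{bgp} adds to the projected bubble a local correction, obtained from an ODE, and a global one, obtained from a Dirichlet problem with singular source. It expands both and fixes the concentration parameter by an implicit equation. The remainder is then controlled by the linear theory of \cite{egp}, which rests on a blow-up argument. The following two observations replace all these steps.

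First, we take as unknown the density $f=-\Delta u$. After rescaling, the linearized operator is close in operator norm to a fixed operator plus a large term of rank one. This term factors out as a nilpotent operator, so it is inverted by an explicit formula.

Second, we obtain the reduced equation from a Pohozaev identity in which the solution appears only through $f$. We choose the vector field so that the term quadratic in $f$ is negligible. What remains depends only on the moments of $f$ up to order two, and the second moments are already of size $\rho^2\log\frac1\rho$. Hence a crude bound on the \emph{relative} error between $f$ and the bubble is enough.

Several of our tools are well known. The projected bubble and the choice of its scale come from \cite{dkm,egp}, and its non-degeneracy from \cite{bp}. The density formulation is that of \cite{clmp}, and the transfer of the logarithmic kernel to the sphere is as in \cite{carlen}. Adding a projection to make a Fredholm operator invertible is a device of E.~Schmidt (see \cite{vt}). Pohozaev identities give sharp estimates for given blowing-up sequences in \cite{cl,zhang,gluck}, where terms of the same order occur, and they replace the usual reduced equations in \cite{pwy}. The symmetrized form of the identity is familiar from the Euler equations \cite{sch} and from the mean field equation \cite{os}. Our contribution is to combine these tools with the two observations above. Apart from standard elliptic theory and functional analysis, the proof uses only the description of the first spherical harmonics.

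Section 2 introduces the ansatz and Section 3 estimates its error. Section 4 contains the linear theory and the fixed point argument. In Section 5 we derive the reduced equation and prove Theorem \ref{main}, and Section 6 extends it to degeneracy of higher order.

\section{Ansatz for the density}

Fix $r>0$ with $\overline{B_{4r}(0)}\subset\Omega$ and let $B=B_{2r}(0)$. From now on $\rho$ is small and $|\xi|\le r$, and all estimates are uniform in $\xi$. We recall that $H$ is symmetric, smooth in $\Omega\times\Omega$ and harmonic in each variable. By the maximum principle, $H$ and $\nabla_xH$ are bounded on $Q\times\Omega$ for each compact $Q\subset\Omega$, and
\begin{equation}\label{green}
0\le G(x,y)\le\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|}.
\end{equation}

Set
$$\tau(\xi)^2=\frac{V(\xi)}8e^{8\pi H(\xi,\xi)},\qquad\delta=\rho\,\tau(\xi),\qquad L=\log\frac1\delta,$$
with $\tau>0$, so that $\delta$ is comparable to $\rho$. We always write $x=\xi+\delta z$ and $y=\xi+\delta z'$, and we let $D=\{z:\xi+\delta z\in\Omega\}$. With $\jb z=\sqrt{1+|z|^2}$, the standard bubble $U$ is given by
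$$e^{U(x)}=\frac{8\delta^2}{(\delta^2+|x-\xi|^2)^2}=\frac{\omega(z)}{\delta^2},\qquad\omega(z)=\frac8{\jb z^4},\qquad\int_{\R^2}\omega=8\pi.$$

We work in the fixed Hilbert space $X=L^2(\R^2,\omega\dd z)$, with scalar product $(\cdot,\cdot)$. The symbol $\|\cdot\|$ denotes both its norm and the operator norm. Let
$$Z_0(z)=\frac{1-|z|^2}{1+|z|^2},\qquad Z_i(z)=\frac{z_i}{1+|z|^2}\quad(i=1,2),$$
and let $\Pi$ be the orthogonal projection of $X$ onto $\operatorname{span}\{Z_1,Z_2\}$. The map $\sigma=(2Z_1,2Z_2,Z_0):\R^2\to\mathbb S^2$ is an inverse stereographic projection, and it carries $\omega\dd z$ to twice the area measure. In particular, $1,Z_0,Z_1,Z_2$ are mutually orthogonal in $X$.

Given $g\in X$, our ansatz is
\begin{equation}\label{ans}
\boxed{f(x)=e^{U(x)}\big(1+g(z)\big),\qquad u(x)=\int_\Omega G(x,y)f(y)\dd y.}
\end{equation}
For $g=0$, the function $u$ is the usual projected bubble $\PU$. For $z\in D$ define
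$$\G g(z)=\int_DG(x,y)g(z')\omega(z')\dd z',\qquad q(z)=\rho^2V(x)e^{\PU(x)-U(x)},$$
and set $\G g=q=0$ outside $D$. Then $u(x)=\PU(x)+\G g(z)$, and \eqref{gel} amounts to $1+g=qe^{\G g}$ in $D$. We will first solve the modified equation
\begin{equation}\label{mod}
1+g=q\,e^{\G g+\Pi g}\qquad\text{in }\R^2.
\end{equation}
Writing $\Pi g=c_1Z_1+c_2Z_2$ and $\zeta(x)=\Pi g(z)$, equation \eqref{mod} implies
\begin{equation}\label{modx}
-\Delta u=f=\rho^2Ve^{u+\zeta}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
We will then choose $\xi$ so that $c=(c_1,c_2)$ vanishes.

\section{Estimate of the error}

Here we show that $q$ is close to $1$ and that $\G$ is close to $T_t$, where
$$Tg(z)=\int_{\R^2}\Gamma(z-z')g(z')\omega(z')\dd z',\qquad T_tg=Tg+t\,(g,1),\qquad t=\frac L{2\pi}+H(\xi,\xi).$$

\begin{proposition}\label{err}
The function $q$ is uniformly bounded, and $q=1+O(\delta\jb z)$ in $D$. Moreover,
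$$\|q-1\|\le C\sqrt\delta,\qquad\|\G g\|_\infty\le CL\|g\|,\qquad\|\G-T_t\|\le CL\sqrt\delta.$$
\end{proposition}

The proof uses one estimate on the logarithmic kernel.

\begin{lemma}\label{log}
The functions $k_z(z')=\log\frac{|z-z'|}{\jb z}$, $z\in\R^2$, form a bounded subset of $X$. Consequently,
\begin{equation}\label{hs}
\iint_{\R^2\times\R^2}\big(\jb z+\jb{z'}\big)\big(1+\log^2|z-z'|\big)\,\omega(z)\omega(z')\dd z\dd z'<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The chordal distance formula $|\sigma(z)-\sigma(z')|=2|z-z'|/(\jb z\jb{z'})$ gives
$$k_z(z')=\log\frac{|\sigma(z)-\sigma(z')|}2+\log\jb{z'}.$$
Both terms belong to $X$, and the norm of the first does not depend on $z$, by rotation invariance of the sphere. By symmetry, the integral in \eqref{hs} is then at most $C\int\jb z(1+\log^2\jb z)\,\omega\dd z<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{err}]
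The function $\PU+2\log(\delta^2+|x-\xi|^2)-8\pi H(x,\xi)$ is harmonic in $\Omega$ and is $O(\delta^2)$ on $\partial\Omega$. Hence
\begin{equation}\label{pu}
\PU(x)=-2\log(\delta^2+|x-\xi|^2)+8\pi H(x,\xi)+O(\delta^2)\qquad\text{in }\Omega.
\end{equation}
By the choice of $\delta$, it follows that in $D$
$$q(z)=\frac{V(x)e^{8\pi H(x,\xi)}}{V(\xi)e^{8\pi H(\xi,\xi)}}\,e^{O(\delta^2)}=1+O(\delta\jb z).$$
Since $\delta\jb z\le C$ in $D$ and $\delta\jb z\ge r$ outside $D$, the function $q$ is bounded and $|q-1|^2\le C\delta\jb z$ on $\R^2$. Integrating against $\omega$ gives $\|q-1\|\le C\sqrt\delta$.

For $z,z'\in D$, inequality \eqref{green} yields
\begin{equation}\label{dom}
|G(x,y)|\le C\big(L+\big|\log|z-z'|\big|\big).
\end{equation}
As $\log\jb z\le CL$ in $D$, the right-hand side is at most $C(L+|k_z(z')|)$. The bound on $\|\G g\|_\infty$ follows from Lemma \ref{log} and the Cauchy--Schwarz inequality.

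Finally, let $E(z,z')$ be the kernel of $\G-T_t$ with respect to $\omega\dd z'$. If $\delta|z|\le r$ and $\delta|z'|\le r$, then
$$E=H(x,y)-H(\xi,\xi)=O(\delta|z|+\delta|z'|).$$
Otherwise $\delta(\jb z+\jb{z'})\ge r$, and $|E|$ is bounded by the right-hand side of \eqref{dom}. In both cases
$$E^2\le C\delta L^2\big(\jb z+\jb{z'}\big)\big(1+\log^2|z-z'|\big).$$
By \eqref{hs}, the Hilbert--Schmidt norm of $\G-T_t$ is at most $CL\sqrt\delta$.
\end{proof}

\section{Linear theory}

Equation \eqref{mod} can be written as $\Lin_tg=\Non(g)$, where
$$\Lin_t=\Id-T_t-\Pi,\qquad\Non(g)=q\,e^{\G g+\Pi g}-1-T_tg-\Pi g.$$
The operator $\Lin_t$ depends on $\rho$ and $\xi$ only through the number $t$.

\begin{lemma}\label{lin}
For every $t\in\R$, the operator $\Lin_t$ is invertible on $X$, and $\|\Lin_t^{-1}\|\le C(1+|t|)$.
\end{lemma}

\begin{proof}
By \eqref{hs}, $T$ is compact and self-adjoint, and $-\Delta Tg=\omega g$ in distributions. If $(g,1)=0$, then $Tg(z)=-\frac1{2\pi}(k_z,g)$. The functions $k_z$ are bounded in $X$ and tend to $0$ pointwise as $|z|\to\infty$, hence also weakly. Therefore
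\begin{equation}\label{decay}
(g,1)=0\quad\Longrightarrow\quad Tg\text{ is bounded and tends to $0$ at infinity.}
\end{equation}
Since $-\Delta Z_i=\omega Z_i$ for $i=0,1,2$, each $TZ_i-Z_i$ is bounded and harmonic, hence constant. Letting $|z|\to\infty$, we find $TZ_0=Z_0+1$, $TZ_1=Z_1$ and $TZ_2=Z_2$, so that
\begin{equation}\label{lz}
\Lin_0Z_0=-1,\qquad\Lin_0Z_1=-Z_1,\qquad\Lin_0Z_2=-Z_2.
\end{equation}

Suppose that $\Lin_0g=0$. As $\Lin_0$ is self-adjoint, \eqref{lz} shows that $g$ is orthogonal to $1,Z_1,Z_2$. Thus $g=Tg$, and by \eqref{decay} $g$ is a bounded solution to $-\Delta g=\omega g$ which vanishes at infinity. On the sphere this equation reads $-\Delta_{\mathbb S^2}g=2g$, and the singularity at the pole is removable because $g$ is bounded. So $g$ is a first spherical harmonic, that is, a combination of $Z_0,Z_1,Z_2$. Being orthogonal to $Z_1,Z_2$ and zero at infinity, it vanishes. By the Fredholm alternative, $\Lin_0$ is invertible.

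Now let $Sg=(g,1)Z_0$. By \eqref{lz} we have $\Lin_t=\Lin_0(\Id+tS)$, and $S^2=0$ because $(Z_0,1)=0$. Hence
$$\Lin_t^{-1}=(\Id-tS)\Lin_0^{-1}.\qedhere$$
\end{proof}

\begin{proposition}\label{fix}
For $\rho$ small and $|\xi|\le r$, equation \eqref{mod} has a unique solution $g=g_\xi$ with $\|g\|\le\rho^{1/3}$, and it depends continuously on $\xi$. The functions \eqref{ans} belong to $C^1(\overline\Omega)$, solve \eqref{modx} classically, and satisfy
\begin{equation}\label{rel}
f=e^U\big(1+O(\rho^{1/4}+|x-\xi|)\big),\qquad u=\PU+O(\rho^{1/4})\qquad\text{in }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Put $M=\G+\Pi$, so that $\|Mh\|_\infty\le CL\|h\|$ by Proposition \ref{err}. Then $\Non:X\to X$ is of class $C^1$, with
$$\Non(0)=q-1,\qquad\Non'(g)h=(qe^{Mg}-1)Mh+(\G-T_t)h.$$
On the ball $\|g\|\le\rho^{1/3}$ we have
$$\|qe^{Mg}-1\|\le\|q-1\|+C\|Mg\|_\infty\le CL\rho^{1/3},$$
and so $\|\Non'(g)\|\le CL^2\rho^{1/3}$. By Lemma \ref{lin}, for small $\rho$ the map $\mathcal T_\xi=\Lin_t^{-1}\Non$ satisfies on this ball
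$$\|\mathcal T_\xi'(g)\|\le CL^3\rho^{1/3}\le\tfrac12,\qquad\|\mathcal T_\xi(0)\|\le CL\rho^{1/2}\le\tfrac12\rho^{1/3}.$$
It is therefore a contraction of the ball into itself, with a unique fixed point $g_\xi$.

Fix $\rho$ and $g$, and let $\xi_n\to\xi$. By \eqref{dom} and dominated convergence, the corresponding functions $qe^{Mg}$ converge almost everywhere, and they are uniformly bounded. As $t$ is continuous in $\xi$, we get $\mathcal T_{\xi_n}(g)\to\mathcal T_\xi(g)$ in $X$. Hence
$$\|g_{\xi_n}-g_\xi\|\le2\|\mathcal T_{\xi_n}(g_\xi)-\mathcal T_\xi(g_\xi)\|\to0.$$

The estimates \eqref{rel} follow from \eqref{mod} and Proposition \ref{err}, since $\G g$ and $\Pi g$ are uniformly $O(L\rho^{1/3})$. In particular $f$ is bounded, so $u\in C^1(\overline\Omega)$. Then $f\in C^1(\overline\Omega)$ by \eqref{modx}, and $u$ is a classical solution.
\end{proof}

\section{Finite-dimensional problem and conclusion}

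Let $f$, $u$, $\zeta$ and $c=c(\xi)$ correspond to $g_\xi$. We introduce the mass and the barycenter of $f$,
$$m=\int_\Omega f,\qquad b=\frac1m\int_\Omega xf(x)\dd x,$$
and the vector field
\begin{equation}\label{eta}
\eta(\xi)=-\tau(\xi)^2\Big(8\pi^2\Delta\log V(\xi)\,\nabla_xH(\xi,\xi)+\pi\nabla\Delta\log V(\xi)\Big).
\end{equation}
The next expansion requires no assumption on $\F$.

\begin{proposition}\label{red}
As $\rho\to0$, uniformly for $|\xi|\le r$,
$$-\frac{2\pi}{3\delta}\,c(\xi)=8\pi^2\nabla\F(b)-\rho^2\log\frac1\rho\;\eta(b)+o\Big(|\nabla\F(b)|+\rho^2\log\frac1\rho\Big).$$
\end{proposition}

We need a mean value formula for $f$ and a Pohozaev identity.

\begin{lemma}\label{mean}
We have $m=8\pi+o(1)$, $b=\xi+O(\delta)$ and $\int_{\Omega\setminus B}f=O(\delta^2)$. For every $\psi\in C^3(\overline B)$,
\begin{equation}\label{mv}
\int_B\psi f=m\,\psi(b)+4\pi\delta^2L\,\Delta\psi(b)+O\big(\delta^2\|\psi\|_{C^3(\overline B)}\big).
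\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates centered at $\xi$ one finds
\begin{gather*}
\int_{\R^2\setminus B_r(\xi)}e^U=O(\delta^2),\qquad\int_\Omega|x-\xi|\,e^U=O(\delta),\qquad\int_\Omega|x-\xi|^3e^U=O(\delta^2),\\
\int_{B_r(\xi)}(x-\xi)\otimes(x-\xi)\,e^U=8\pi\delta^2\int_0^{r/\delta}\frac{s^3\dd s}{(1+s^2)^2}\;\Id=8\pi\delta^2L\,\Id+O(\delta^2).
\end{gather*}
Together with \eqref{rel}, the first line gives the first three claims. Since $\rho^{1/4}L\le C$, the second moments of $f$ about $\xi$ are also $8\pi\delta^2L\,\Id+O(\delta^2)$. Moving the center from $\xi$ to $b$ changes them by $m(b-\xi)\otimes(b-\xi)=O(\delta^2)$. Hence
$$\int_\Omega(x-b)f=0,\quad\int_\Omega(x-b)\otimes(x-b)f=8\pi\delta^2L\,\Id+O(\delta^2),\quad\int_\Omega|x-b|^3f=O(\delta^2).$$
Extend $\psi$ by zero outside $B$. As $b$ stays away from $\partial B$, the function $\psi$ differs from its second order Taylor polynomial at $b$ by $O(\|\psi\|_{C^3(\overline B)}|x-b|^3)$ in all of $\Omega$. Integrating against $f$ gives \eqref{mv}.
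\end{proof}

\begin{lemma}\label{poho}
For every $\Phi\in C_c^\infty(\Omega;\R^2)$,
\begin{equation}\label{id}
\int_\Omega\big(\dv\Phi+\Phi\cdot\nabla\log V\big)f+\iint_{\Omega\times\Omega}\Theta(x,y)f(x)f(y)\dd x\dd y+\int_\Omega f\,\Phi\cdot\nabla\zeta=0,
\end{equation}
where
$$\Theta(x,y)=\Phi(x)\cdot\nabla_xH(x,y)-\frac{(\Phi(x)-\Phi(y))\cdot(x-y)}{4\pi|x-y|^2}.$$
\end{lemma}

\begin{proof}
By \eqref{modx}, $\nabla f=f\,\nabla(\log V+u+\zeta)$. Insert this into $\int_\Omega\dv(f\Phi)=0$ and write
$$\nabla u(x)=\int_\Omega\Big(\nabla_xH(x,y)-\frac{x-y}{2\pi|x-y|^2}\Big)f(y)\dd y.$$
The resulting double integral converges absolutely, as $f$ is bounded. Symmetrizing its singular part in $x$ and $y$ gives \eqref{id}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline B$, and let $e_1,e_2$ be the standard basis of $\R^2$. For $j=1,2$ we apply Lemma \ref{poho} with
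$$\boxed{\Phi(x)=\chi(x)\big(e_j+\lambda(x-b)\big),\qquad\lambda=4\pi\,\partial_{x_j}H(b,b).}$$
Let $I_1,I_2,I_3$ be the three terms in \eqref{id}. The functions $\psi=\dv\Phi+\Phi\cdot\nabla\log V$ and $\Theta$ are uniformly bounded. By Lemma \ref{mean}, we may thus restrict $I_1$ to $B$ and $I_2$ to $B\times B$, with an error $O(\delta^2)$.

\emph{The first term.} On $B$ we have $\psi=2\lambda+(e_j+\lambda(x-b))\cdot\nabla\log V$. Since $\nabla\F(b)=2\nabla_xH(b,b)+\frac1{4\pi}\nabla\log V(b)$,
\begin{align*}
\psi(b)&=2\lambda+\partial_j\log V(b)=4\pi\,\partial_j\F(b),\\
\Delta\psi(b)&=\partial_j\Delta\log V(b)+2\lambda\,\Delta\log V(b)=-\frac{\eta_j(b)}{\pi\tau(b)^2}.
\end{align*}
Moreover $\delta^2L/\tau(b)^2=\rho^2\log\frac1\rho+O(\rho^2)$. Therefore \eqref{mv} gives
$$I_1=4\pi m\,\partial_j\F(b)-4\rho^2\log\frac1\rho\;\eta_j(b)+O(\rho^2).$$

\emph{The second term.} On $B\times B$ we have
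$$\Theta(x,y)=\big(e_j+\lambda(x-b)\big)\cdot\nabla_xH(x,y)-\frac\lambda{4\pi}.$$
This function has uniformly bounded derivatives. It is harmonic in each variable, because $\partial_jh$ and $(x-b)\cdot\nabla h$ are harmonic whenever $h$ is. By the choice of $\lambda$, it vanishes at $(b,b)$. Applying \eqref{mv} first in $y$ and then in $x$, we get
$$I_2=m^2\,\Theta(b,b)+O(\delta^2)=O(\rho^2).$$

\emph{The third term.} By \eqref{rel} and $b=\xi+O(\delta)$, we have $(1+g(z))\Phi(x)=e_j+O(\rho^{1/4}+\delta|z|)$ in $D$. By symmetry, for $i=1,2$,
$$\int_{\R^2}\omega\,\nabla Z_i=\frac{e_i}2\int_{\R^2}\omega\,(\partial_1Z_1+\partial_2Z_2)=e_i\int_{\R^2}\frac{8\dd z}{(1+|z|^2)^4}=\frac{8\pi}3e_i.$$
Hence
$$I_3=\frac1\delta\sum_{i=1}^2c_i\int_D(1+g)\,\Phi(\xi+\delta z)\cdot\nabla Z_i\;\omega\dd z=\frac{8\pi}{3\delta}\big(c_j+o(|c|)\big).$$

Dividing the identities $I_1+I_2+I_3=0$ by $4$, we obtain
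$$-\frac{2\pi}{3\delta}\big(\Id+o(1)\big)c=\pi m\,\nabla\F(b)-\rho^2\log\frac1\rho\;\eta(b)+O(\rho^2).$$
Since $m=8\pi+o(1)$, the claim follows by inverting the matrix $\Id+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $H$ is harmonic in each variable, the condition $\Delta\F(0)=0$ reads
$$\Delta\log V(0)=-8\pi\big(\partial^2_{x_1y_1}H+\partial^2_{x_2y_2}H\big)(0,0).$$
Comparing \eqref{eta} with \eqref{eta0}, we see that $\eta(0)=\eta_0$. Also, by Taylor's formula, $8\pi^2\nabla\F(\xi)=\nabla\Pol(\xi)+O(|\xi|^3)$.

Let $\theta^1,\dots,\theta^K$ be the given stable solutions and fix $R>\max_i|\theta^i|$. We take
$$\xi=\varepsilon\theta,\qquad|\theta|\le R,\qquad\varepsilon=\rho\sqrt{\log\tfrac1\rho}.$$
Since $\rho=o(\varepsilon)$, Lemma \ref{mean} gives $b=\varepsilon(\theta+o(1))$. By Propositions \ref{fix} and \ref{red}, the maps
$$\W_\rho(\theta)=\eta_0-\frac{2\pi}{3\delta\varepsilon^2}\,c(\varepsilon\theta)$$
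are continuous and converge to $\nabla\Pol$ uniformly on $|\theta|\le R$. Extend them to $\R^2$ by keeping $\W_\rho-\nabla\Pol$ constant along rays outside this disk; the convergence is then uniform on $\R^2$.

By stability, for all small $\rho$ there are points $\theta^i_\rho\to\theta^i$ with $\W_\rho(\theta^i_\rho)=\eta_0$. They lie in the disk for small $\rho$, so $c$ vanishes at $\xi^i_\rho=\varepsilon\theta^i_\rho$. By \eqref{modx}, the corresponding functions $u^i_\rho$ solve \eqref{gel}. By \eqref{pu} and \eqref{rel},
$$u^i_\rho(x)=-2\log\big(\rho^2+|x-\xi^i_\rho|^2\big)+O(1)\qquad\text{uniformly in }\Omega,$$
so each family blows up at $0$. Finally, the barycenter of $-\Delta u^i_\rho$ is $\varepsilon(\theta^i+o(1))$. The $\theta^i$ being distinct, so are the $K$ solutions for all small $\rho$.
\end{proof}

\section{Higher-order degeneracy}

Since Proposition \ref{red} holds for every potential, the same proof covers the more degenerate critical points considered in \cite[Section 6]{bgp}.

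\begin{theorem}\label{high}
Let $N\ge2$, suppose that all derivatives of $\F$ of orders $1,\dots,N$ vanish at $0$, and put
$$\Pol_N(\xi)=\frac{8\pi^2}{(N+1)!}D^{N+1}\F(0)[\xi,\dots,\xi].$$
If $\nabla\Pol_N(\theta)=\eta_0$ has $K$ distinct stable solutions, then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
We still have $\eta(0)=\eta_0$, and now $8\pi^2\nabla\F(\xi)=\nabla\Pol_N(\xi)+O(|\xi|^{N+1})$. Take $\varepsilon=(\rho^2\log\frac1\rho)^{1/N}$, which again satisfies $\rho=o(\varepsilon)$. The proof of Theorem \ref{main} then applies with $\varepsilon^N$ in place of $\varepsilon^2$ in the definition of $\W_\rho$.
\end{proof}

\begin{remark}
The polynomial used in \cite[Section 6]{bgp} is $\frac{N!}2\Pol_N$. By homogeneity, this factor only rescales the solutions to $\nabla\Pol_N=\eta_0$, and affects neither their number nor their stability.
\end{remark}

\end{document}
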